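\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\T{\mathbb T}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\one{\mathbf 1}
\newcommand\ii{\mathrm i}
\newcommand\tU{\widetilde U}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\eqd{\overset{\mathrm d}{=}}

\begin{document}
\title[Seat excesses and a projected cube]
{A short proof of the limit laws for seat excesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

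\begin{abstract}
Let $N$ seats be shared among parties whose vote proportions are fixed and
linearly independent over $\Q$, and let $N$ be large and random. Janson found
the limit distribution of the deviations from proportionality, and hence the
bias, for linear divisor methods and for quota methods. We give one short proof
for both families: the vector of deviations is confined to a projected cube,
and is asymptotically uniform there because it is so modulo $1$.

The proof also makes the joint limit for quota methods explicit, and it works
under the weaker assumption on $N$ that Janson conjectured to be sufficient.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A party with a proportion $p_i$ of the votes has a claim to $Np_i$ out of $N$
seats, but it must be given a whole number $s_i$. The difference
$\Delta_i=s_i-Np_i$ is its \emph{seat excess}, and the mean of $\Delta_i$, in a
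suitable probability model, measures whether the election method favours the
party. For the methods and their history, see Balinski and Young \cite{BY} and
Pukelsheim \cite{Puk}.

The older model, due to P\'olya \cite{Polya}, makes the vote proportions
random. It has been developed by Schuster, Pukelsheim, Drton and Draper
\cite{SPDD}, Drton and Schwingenschl\"ogl \cite{DSbias}, and Heinrich,
Pukelsheim and Schwingenschl\"ogl \cite{HPS}, among others. Janson \cite{J}
instead fixed the proportions and chose $N$ uniformly from $\{1,\dots,N_0\}$.
His main results \cite[Theorems 3.7, 3.13 and 3.16]{J} give the limit
distribution of the seat excesses as $N_0\to\infty$, for linear divisor methods
and for quota methods. Formulas for the bias, variances and covariances follow.

The proof in \cite{J}, the only one of these theorems that we have seen,
consists of three arguments. For divisor methods, the house sizes are sorted
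according to the party that wins the last seat. Each class is reindexed by the
seat count of that party, Weyl's theorem is applied within each class, and the
classes are recombined. For quota methods, all parties are compared with one of
them. This produces an integer correction term, determined modulo the number of
parties, which is handled by an extension of Weyl's theorem going back to
Janson and Linusson \cite{JL}. A third argument gives joint convergence for
quota methods, without an explicit limit. Ties have to be excluded for each
family.

We replace all this by one argument, which never finds out how the seats are
allocated. Since the $s_i$ are integers, $\Delta_i\equiv-Np_i\pmod 1$ for
\emph{every} election method. Hence the vector $\Delta$ is asymptotically
uniform modulo $1$. The definition of the method is used only to see that
$\Delta$ lies in a translate of a projected cube, and the interior points of
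that polytope are determined by their residues modulo $1$. So $\Delta$ is
asymptotically uniform on the polytope. The two families differ only in the
translation and in the direction of projection. There is no conditioning on the
last seat, no correction term, and no case of ties.

The geometry is not new. Polytopes of vote vectors with a given seat
allocation appear in \cite{Polya,Kop,DSvol}, and Kopfermann \cite{Kop} obtained
the bias formulas from geometric considerations. That a projected cube is a
fundamental domain, tiled by projected faces, is classical in the study of
billiards in a cube; see \cite{AMST,BBJ}. Lifting a rotation of the torus to a
fundamental domain is also the approach of Berth\'e, Carton, Chevallier, Steiner
and Yassawi \cite{BCCSY} to the chairman assignment problem. Closest to us is
the work of Conze, Janson and \"Oberg \cite{CJO}, who prove equidistribution on
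a union of polytopes for Frege's method. Their final section, which we know only
from their summary of it, describes the D'Hondt and Sainte-Lagu\"e methods as
dynamical systems, and we claim no priority for the geometric picture of
divisor methods. Our contribution is the short common proof. The computation
of the one-dimensional marginals is taken from \cite{J}, and is repeated here in
full.

Section~\ref{S:results} states the results, which include all the theorems and
corollaries in \cite[Section 3]{J}, and Section~\ref{S:proofs} proves them.
Section~\ref{S:random}, which is not needed for this, shows that the same proof
covers random party sizes. Numbered statements in \cite{J} are cited from the
arXiv version of October 2011.

\section{Notation}\label{S:notation}

There are $m\ge2$ parties, with vote proportions $p=(p_1,\dots,p_m)$, where
$p_i>0$ and $\sum_ip_i=1$. The seat vector $s\in\Z^m$ has $\sum_is_i=N$. Thus
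\[
 \Delta:=s-Np \quad\text{lies in}\quad
 H:=\Bigl\{x\in\R^m:\sum_ix_i=0\Bigr\}.
\]
We write $\one:=(1,\dots,1)$.

An \emph{$\alpha$-rounding} $[x]_\alpha$ of a real number $x$ is any integer in
the interval $[x-\alpha,\,x-\alpha+1]$. The methods have a real parameter
$\beta$ or $\gamma$.
\begin{itemize}
\item The \emph{$\beta$-linear divisor method} takes $s_i=[tp_i]_\beta$, for a
real $t$ that makes $\sum_is_i=N$. The values $\beta=0,\frac12,1$ give the
methods of Adams, Webster/Sainte-Lagu\"e and Jefferson/D'Hondt.
\item The \emph{$\gamma$-quota method} takes $s_i=[(N+\gamma)p_i]_\alpha$, for a
real $\alpha$ that makes $\sum_is_i=N$. The values $\gamma=0,1$ give the methods
of Hamilton/Hare and Droop.
\end{itemize}
If several seat vectors qualify, any rule, random or not, may choose among them.

To each method we attach a positive probability vector $w$ and a vector
$b\in H$:
\begin{equation}\label{wb}
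\begin{aligned}
 w&:=p, & b&:=(\beta-\tfrac12)(mp-\one) &&\text{(divisor method)},\\
 w&:=\one/m, & b&:=\gamma(p-\one/m) &&\text{(quota method)}.
\end{aligned}
\end{equation}
Let $\Pi$ be the projection of $\R^m$ onto $H$ along $w$,
\[
 \Pi u:=u-\Bigl(\sum_ku_k\Bigr)w,
\]
and define
\[
 K:=\Pi\bigl((-\tfrac12,\tfrac12)^m\bigr),\qquad
 \overline K:=\Pi\bigl([-\tfrac12,\tfrac12]^m\bigr).
\]
The set $K$ is open in $H$, because a linear surjection is an open map.

Deleting one coordinate identifies $H$ with $\R^{m-1}$ and gives a Lebesgue
measure $\lambda$ on $H$. It does not matter which coordinate is deleted, since
the changes of coordinates are integer matrices with integer inverses.

Finally, $\tU_0,\tU_1,\dots$ are independent and uniform on
$(-\frac12,\frac12)$, and $J$ is independent of them with $\P(J=j)=w_j$.
Define the random vector $\xi\in\R^m$ by
\begin{equation}\label{xi}
 \xi_J:=\tfrac12,\qquad \xi_i:=\tU_i\quad(i\ne J).
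\end{equation}

\section{Main results}\label{S:results}

We keep $p$ fixed, and take limits along a sequence of random house sizes $N$
such that
\begin{equation}\label{N}
 \E e^{\ii\theta N}\to0\qquad\text{for every }\theta\in\R\setminus2\pi\Z.
\end{equation}
If $N$ is uniform on $\{1,\dots,N_0\}$, then
$|\E e^{\ii\theta N}|\le 2/(N_0|1-e^{\ii\theta}|)$, so \eqref{N} holds as
$N_0\to\infty$. This is the case proved in \cite{J}; the extension to \eqref{N}
is conjectured in \cite[Remark 3.1]{J}.

\begin{theorem}\label{T:main}
Consider the $\beta$-linear divisor method or the $\gamma$-quota method, with
$w$ and $b$ as in \eqref{wb}. Suppose that $p_1,\dots,p_m$ are linearly
independent over $\Q$ and that \eqref{N} holds. Then
\begin{equation}\label{joint}
 \Delta\dto b+Z,\qquad\text{where }Z:=\Pi\xi.
\end{equation}
The vector $Z$ is uniformly distributed on $K$, and for each $i$,
\begin{equation}\label{marginal}
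 Z_i\eqd\tU_0+w_i\sum_{k=1}^{m-2}\tU_k.
\end{equation}
\end{theorem}

\begin{corollary}\label{C:moments}
For either method, and for all $p$ and $N$,
\begin{equation}\label{bound}
 |\Delta_i-b_i|\le\frac12+\frac{m-2}2\,w_i.
\end{equation}
Under the assumptions of Theorem~\ref{T:main}, $\E\Delta_i\to b_i$ and, for
$i\ne j$,
\begin{equation}\label{cov}
 \Var\Delta_i\to\frac{1+(m-2)w_i^2}{12},\qquad
 \Cov(\Delta_i,\Delta_j)\to\frac{(m-2)w_iw_j-w_i-w_j}{12}.
\end{equation}
\end{corollary}

\begin{remark}\label{R:small}
For some parameters and small $N$, the definitions in
Section~\ref{S:notation} can give $s_i<0$, $t\le0$ or $N+\gamma\le0$, and the
methods are then modified in practice. As $t=N+O(1)$ and $s_i=Np_i+O(1)$, this
concerns finitely many house sizes. It affects none of our limits, because
\eqref{N} and dominated convergence give, for each $n$,
\[
 \P(N=n)=\frac1{2\pi}\int_0^{2\pi}e^{-\ii n\theta}\E e^{\ii\theta N}\,d\theta
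 \to0.
\]
\end{remark}

\subsection{Divisor methods}
To recover the formulas of \cite{J}, put $V_i:=\frac12-\xi_i$. Thus $V_J=0$ and,
given $J$, the other $V_i$ are independent and uniform on $(0,1)$. For $w=p$,
\eqref{joint} says that, jointly for all $i$,
\begin{equation}\label{div}
 \Delta_i\dto X_i:=p_i\sum_{j=1}^mV_j-V_i+(\beta-1)(mp_i-1),
\end{equation}
with $\P(J=j)=p_j$. By \eqref{marginal},
\[
 X_i\eqd(\beta-\tfrac12)(mp_i-1)+\tU_0+p_i\sum_{k=1}^{m-2}\tU_k.
\]
This is \cite[Theorem 3.7]{J}. Corollary~\ref{C:moments} becomes
\cite[Theorems 3.3 and 3.4, Corollary 3.8]{J}; in particular, the asymptotic
bias is $(\beta-\frac12)(mp_i-1)$.

\begin{example}
Since $K=-K$, we have $Z\eqd-Z$. Replacing $\beta$ by $1-\beta$ changes $b$ to
$-b$, and therefore changes the law of $X$ to that of $-X$. Hence
$-\min_i\Delta_i/p_i$ for Adams's method has the same limit law as
$\max_i\Delta_i/p_i$ for Jefferson's. By \eqref{div} with $\beta=1$, this is the
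law of $\sum_jV_j$, a sum of $m-1$ independent uniform variables on $(0,1)$.
This answers \cite[Problem 10.4]{J} affirmatively.
\end{example}

\subsection{Quota methods}
For $w=\one/m$ the index $J$ is uniform on $\{1,\dots,m\}$, and \eqref{joint}
says that, jointly for all $i$,
\begin{equation}\label{quota}
 \Delta_i\dto Y_i:=\gamma\Bigl(p_i-\frac1m\Bigr)+\frac1m\sum_{j=1}^mV_j-V_i.
\end{equation}
By \eqref{marginal},
\[
 Y_i\eqd\gamma\Bigl(p_i-\frac1m\Bigr)+\tU_0+\frac1m\sum_{k=1}^{m-2}\tU_k.
\]
The law of $Y-\gamma p$ is visibly exchangeable and does not depend on $p$. This
is \cite[Theorems 3.13 and 3.16]{J}, and \eqref{quota} is the explicit formula
asked for in \cite[Problem 3.18]{J}. Corollary~\ref{C:moments} gives the bound
$|\Delta_i-b_i|\le(m-1)/m$, the bias $\gamma(p_i-1/m)$, the variance
$(m+2)(m-1)/(12m^2)$ and the covariance $-(m+2)/(12m^2)$, as in
\cite[Theorems 3.10 and 3.11, Corollaries 3.14 and 3.17]{J}.

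\section{Proofs}\label{S:proofs}

We use two standard facts about convergence in distribution. \emph{Weyl's
criterion} \cite{Weyl}: random points $\eta_n$ of $\T^d=\R^d/\Z^d$ converge to
the uniform distribution if $\E e^{2\pi\ii\ell\cdot\eta_n}\to0$ for all
$\ell\in\Z^d\setminus\{0\}$. (Approximate continuous functions by trigonometric
polynomials.) The \emph{portmanteau theorem} \cite[Theorem 2.1]{Bill}: in a
metric space, $\eta_n\dto\eta$ if and only if
$\liminf\P(\eta_n\in G)\ge\P(\eta\in G)$ for all open sets $G$.

The election methods enter only through the first lemma.

\begin{lemma}\label{L:in}
For either method, $\Delta-b\in\overline K$.
\end{lemma}

\begin{proof}
An $\alpha$-rounding of $x$ is within $\frac12$ of $x+\frac12-\alpha$. Hence,
for some $u\in[-\frac12,\frac12]^m$, the two methods give, respectively,
\[
 \Delta=(t-N)p+(\tfrac12-\beta)\one+u
 \qquad\text{and}\qquad
 \Delta=\gamma p+(\tfrac12-\alpha)\one+u.
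\]
Apply $\Pi$. It fixes $\Delta$ and annihilates the term containing the unknown
$t$ or $\alpha$. In both cases what remains is $\Delta=b+\Pi u$.
\end{proof}

\begin{lemma}\label{L:unique}
If $x\in\overline K$, $y\in K$ and $x-y\in\Z^m$, then $x=y$.
\end{lemma}

\begin{proof}
We have $x-y=u-v+\tau w$ with $\tau\in\R$, $|u_i|\le\frac12$ and
$|v_i|<\frac12$. If $\tau\ge0$, the integers $x_i-y_i$ all exceed $-1$, so they
are all $\ge0$. If $\tau\le0$, they are likewise all $\le0$. Their sum is $0$,
so they vanish.
\end{proof}

\begin{lemma}\label{L:faces}
The vector $Z=\Pi\xi$ has density $1$ on $K$, and $0$ elsewhere, with respect to
$\lambda$.
\end{lemma}

\begin{proof}
The fibres of $\Pi$ are the lines parallel to $w$. All coordinates increase
strictly along such a line, so it has exactly one point $u$ with
$\max_iu_i=\frac12$, and it meets the open cube if and only if this point has
$\min_iu_i>-\frac12$. Hence the faces
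\[
 F_j:=\{u:u_j=\tfrac12,\ |u_i|<\tfrac12\text{ for }i\ne j\},
 \qquad j=1,\dots,m,
\]
have disjoint images in $K$. These images cover $K$ apart from images of
lower-dimensional faces, which are $\lambda$-null.

Use the coordinates $i\ne j$ on both $F_j$ and $H$. The linear part of $\Pi$ on
$F_j$ is then the rank-one perturbation $(\delta_{ik}-w_i)_{i,k\ne j}$ of the
identity, with determinant $1-\sum_{i\ne j}w_i=w_j$. So, given $J=j$, the vector
$\Pi\xi$ has density $1/w_j$ on $\Pi F_j$. Multiply by $\P(J=j)=w_j$ and sum
over $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $D:=\Delta-b$, and define $\rho:H\to\T^{m-1}$ by
$\rho(x):=(x_1,\dots,x_{m-1})\bmod1$. Since $s\in\Z^m$, we have
$D\equiv-Np-b\pmod{\Z^m}$. For $\ell\in\Z^{m-1}\setminus\{0\}$, the number
$a:=\sum_{i<m}\ell_ip_i$ is not an integer; otherwise
$\sum_{i<m}\ell_ip_i-a\sum_{i\le m}p_i=0$ would be a nontrivial integer relation.
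Thus, by \eqref{N},
\[
 \bigl|\E e^{2\pi\ii\ell\cdot\rho(D)}\bigr|
 =\bigl|\E e^{-2\pi\ii aN}\bigr|\to0,
\]
and $\rho(D)$ converges to the uniform distribution on $\T^{m-1}$.

Let $G\subseteq H$ be open. Two points of $H$ with the same image under $\rho$
differ by a vector in $\Z^m$. By Lemma~\ref{L:unique}, $\rho$ is therefore
injective on $K$, so the open set $\rho(G\cap K)$ has measure
$\lambda(G\cap K)$. By Lemmas \ref{L:in} and~\ref{L:unique},
$\rho(D)\in\rho(G\cap K)$ implies $D\in G$. Consequently,
\begin{equation}\label{lift}
 \liminf\P(D\in G)\ge\liminf\P\bigl(\rho(D)\in\rho(G\cap K)\bigr)
 \ge\lambda(G\cap K).
\end{equation}
The right-hand side is $\P(Z\in G)$ by Lemma~\ref{L:faces}. The portmanteau
theorem gives $D\dto Z$, which is \eqref{joint}.

It remains to prove \eqref{marginal}. Choose $j\ne i$, taking $j=J$ if
$J\ne i$ and the smallest possible $j$ otherwise, and write
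\[
 Z_i=A-w_i\sum_{k\ne i,j}\xi_k,\qquad A:=(1-w_i)\xi_i-w_i\xi_j.
\]
Whatever the value of $J$, the sum consists of $m-2$ independent uniform
variables on $(-\frac12,\frac12)$, independent of $A$. If $J=i$, then $A$ is
uniform on $(\frac12-w_i,\frac12)$. If $J\ne i$, then $A$ is uniform on
$(-\frac12,\frac12-w_i)$. The probabilities $w_i$ and $1-w_i$ of the two cases
equal the lengths of the two intervals. So $A$ is uniform on
$(-\frac12,\frac12)$, and \eqref{marginal} follows because $-\tU_k\eqd\tU_k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:moments}]
We have $(\Pi u)_i=\sum_k(\delta_{ik}-w_i)u_k$ and
$\sum_k|\delta_{ik}-w_i|=1+(m-2)w_i$, so Lemma~\ref{L:in} gives \eqref{bound}.
As $\Delta$ is bounded, its moments converge to those of $b+Z$. By
\eqref{marginal}, $\E Z=0$. Conditioning on $J$ in \eqref{xi} shows that
$\E\xi_k\xi_l=0$ for $k\ne l$, while
$\E\xi_k^2=w_k/4+(1-w_k)/12=(1+2w_k)/12$. Hence, for all $i$ and $j$,
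\begin{align*}
 12\E Z_iZ_j&=\sum_k(\delta_{ik}-w_i)(\delta_{jk}-w_j)(1+2w_k)\\
 &=\delta_{ij}(1+2w_i)-w_i-w_j+(m-2)w_iw_j,
\end{align*}
which is \eqref{cov}.
\end{proof}

\section{Random party sizes}\label{S:random}

Janson \cite[Theorem 6.1]{J} transferred his results to P\'olya's model, relying
for divisor methods on a limit theorem of \cite{HPS}. With the proof above, it
is enough to replace \eqref{N} by the Riemann--Lebesgue lemma. Let
$\mathfrak S$ be the open simplex of positive probability vectors, and write
$w(p)$, $b(p)$ and $K(p)$ to show the dependence on $p$.

\begin{theorem}
Let $p$ be random with a density on $\mathfrak S$, and let $N\to\infty$
deterministically. Then, for either method, $(p,\Delta-b(p))\dto(p,Z)$, where,
given $p$, the vector $Z$ is uniform on $K(p)$.
\end{theorem}

\begin{proof}
Let $D:=\Delta-b(p)$. For bounded continuous $f$ and
$\ell\in\Z^{m-1}\setminus\{0\}$, the Riemann--Lebesgue lemma gives
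\[
 \E\bigl[f(p)e^{2\pi\ii\ell\cdot\rho(D)}\bigr]
 =\E\bigl[f(p)e^{-2\pi\ii\ell\cdot\rho(b(p))}
   e^{-2\pi\ii N\sum_{i<m}\ell_ip_i}\bigr]\to0.
\]
Thus $(p,\rho(D))\dto(p,\eta)$, with $\eta$ uniform on $\T^{m-1}$ and
independent of $p$. The set
$\mathcal K:=\{(q,x)\in\mathfrak S\times H:x\in K(q)\}$ is open, since it is the
union over $\tau\in\R$ of the open sets where
$x+\tau w(q)\in(-\frac12,\frac12)^m$. For open $G\subseteq\mathfrak S\times H$,
let $G'$ be the image of $G\cap\mathcal K$ under the open map
$(q,x)\mapsto(q,\rho(x))$. Exactly as in \eqref{lift}, with the three lemmas
applied for each value of $p$,
\[
 \liminf\P\bigl((p,D)\in G\bigr)\ge\P\bigl((p,\eta)\in G'\bigr)
 =\P\bigl((p,Z)\in G\bigr).\qedhere
\]
\end{proof}

\end{document}
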